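# Exact results for the FFLO crossover temperature of the polarized lattice Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature $T_c$ at which the maximum of the pair momentum distribution leaves zero momentum is studied analytically for the imbalanced attractive Hubbard model on the infinite lattice. For the chain it is proved that $T_c\le 8t$ at all couplings and densities, and that $T_c$ vanishes with the polarization. At half filling and for every attraction, $T_c$ tends at full polarization to the unique root of an explicit equation. At strong coupling a magnetization threshold appears, between $0.16$ and $0.18$ per site. At weak coupling $T_c$ is obtained asymptotically for all densities and in every dimension, and it vanishes only as $1/\ln(t/|U|)$.

## I. Introduction

When two species of attracting fermions have unequal populations, their Fermi surfaces do not match. Fulde, Ferrell, Larkin and Ovchinnikov (FFLO) proposed that the pairs then acquire a center-of-mass momentum [1]. Ultracold atoms in one-dimensional tubes offer a clean setting in which to look for this effect [2]. Numerical work [3] and field theory [4] agree that the one-dimensional ground state is of FFLO type. Its usual signature is a peak of the pair momentum distribution at nonzero momentum.

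Much less is known about how this peak melts. Mean-field phase diagrams exist [5], but they are uncontrolled in one dimension. Wolak *et al.* [6] used quantum Monte Carlo to locate the crossover temperature $T_c$ as a function of the polarization $P$, on finite chains at $U=-3.5t$ and two fillings. They found that the peak disappears well before the pairs break. They could not reach $P>0.9$, and they drew the boundary at small $P$ schematically.

The same criterion was later applied in two dimensions [7], and a closely related one in recent constrained-path simulations [8]. A diagrammatic calculation found finite-momentum pair fluctuations in the normal phase of the continuum gas [9]. To our knowledge, no controlled expression for $T_c$ in the thermodynamic limit has been given.

Here we determine $T_c$ at both ends of the polarization axis of the half-filled chain, for arbitrary attraction. We also solve the weak- and strong-coupling limits at arbitrary densities and prove a bound valid everywhere. Section II sets up the model and a cluster representation. Section III treats the chain, Sec. IV treats weak coupling in any dimension, and Sec. V concludes.

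## II. Model and methods

We set $t=1$ and $u=-U>0$, and consider

$$
H=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-u\sum_i\hat n_{i1}\hat n_{i2}-\sum_{i\sigma}\mu_\sigma\hat n_{i\sigma}. \tag{1}
$$

At each temperature $T=1/\beta$ the chemical potentials are tuned to give densities $0<n_2<n_1<1$. We write $m=n_1-n_2$ and $P=m/(n_1+n_2)$. With $\Delta_x=c_{x2}c_{x1}$, let

$$
G(x)=\langle\Delta_x^\dagger\Delta_0\rangle,\qquad n_{\rm pair}(k)=\sum_xG(x)e^{ikx}.
$$

The system is in the *FFLO regime* if $n_{\rm pair}(0)<\max_k n_{\rm pair}(k)$. We define $T_c$ as the supremum of such temperatures, with $\sup\emptyset=0$. This is the criterion of Ref. [6] without its 1% numerical tolerance.

The infinite-volume limit is always taken first. In one dimension it does not depend on boundary conditions [10], so we use open chains until Sec. IV.

### A. World-line clusters

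A site has four states $s=0,1,2,D$, with on-site energies $\epsilon_s$. We shift the energy so that the weights $z_s=e^{-\beta\epsilon_s}$ sum to one. Then $\epsilon_s\ge0$ and

$$
z_1z_2=e^{-\beta u}z_0z_D. \tag{2}
$$

A vanishing $z_s$ means that the state $s$ is excluded.

On an open chain the expansion of $e^{-\beta H}$ in the hopping has nonnegative world-line weights [11]. The hopping on one bond has norm 2. The partition functions therefore obey $Z_LZ_{L'}\le Z_{L+L'}\le e^{2\beta}Z_LZ_{L'}$. Hence $\lambda=\lim Z_L^{1/L}\ge1$ exists, is continuous in $(\beta,z)$, and satisfies $e^{-2\beta}\le Z_L\lambda^{-L}\le1$.

The density $\rho_s$ of sites in state $s$ obeys

$$
e^{-4\beta}z_s\le\rho_s\le\frac{\ln4+2\beta}{\ln(1/z_s)}. \tag{3}
$$

The lower bound keeps only paths with no hop at the given site. The upper bound follows from $\ln\lambda\ge0$, because the entropy per site is at most $\ln4$ and the kinetic energy per site is at least $-2$.

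Bonds that carry no hop cut a path into independent *clusters*. If $\zeta_\ell$ is the total weight of a cluster of $\ell$ sites, then $Z_L=\sum_\ell\zeta_\ell Z_{L-\ell}$. The renewal theorem [12] gives $Z_L\lambda^{-L}\to1/\bar\ell$, where $\bar\ell=\sum_\ell\ell\zeta_\ell\lambda^{-\ell}$.

A path contributing to $G(x)$, $x\ge1$, exchanges a $D$ and a $0$ at distance $x$. Each species has unit net flow through every bond between them, so both sites lie in one cluster. The path carries a factor $-1$ for each singly occupied site between them at time zero.

Let $\gamma_\ell(x)$ be the signed weight of such clusters of length $\ell$, summed over the position of the exchanged sites. Let $\bar\gamma_\ell(x)$ be the same sum without signs. Then

$$
G(x)=\bar\ell^{-1}\sum_{\ell>x}\gamma_\ell(x)\lambda^{-\ell}. \tag{4}
$$

The series converges absolutely, since its unsigned version is the expectation of a bounded operator.

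In particular $G(1)>0$. The FFLO regime is therefore the region $\mathcal M<0$, where

$$
\mathcal M=\min_k\sum_{x\ge1}\frac{G(x)}{G(1)}\,\frac{1-\cos kx}{1-\cos k}. \tag{5}
$$

The last fraction lies in $[0,x^2]$ and equals $x^2$ at $k=0$.

### B. Uniform decay

To take limits in Eq. (5) we need decay estimates that survive when on-site energies diverge and $G(1)$ tends to zero.

**Lemma.** *Consider a point $(\beta,z)$ at which (a) all $z_s>0$, or (b) only $z_2$ vanishes, or (c) $z_1=1$. There are $C$ and $\theta<1$ such that, in a neighborhood of this point,*

$$
\zeta_\ell,\ \bar\gamma_\ell(x)\le C(\theta\lambda)^\ell .
$$

*In case (b) the bound on $\bar\gamma_\ell$ holds with an extra factor $1/u$. In case (c), at fixed $u$, it holds with an extra factor $z_0z_D$.*

*Proof.* We use a continuous-time version of the quantum transfer matrix [13]. The *record* $\Gamma$ of a bond lists the times (in units of $\beta$), species and directions of its hops. Fix $B>\beta$ and give records with $n$ ordered times the measure $B^nd\tau_1\cdots d\tau_n$. The total mass is $e^{4B}$.

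For a site between records $\Gamma$ and $\Gamma'$ define

$$
\mathsf K(\Gamma,\Gamma')=(\beta/B)^{|\Gamma'|}\sum\prod_s z_s^{\,\text{time spent in }s},
$$

where the sum runs over the compatible periodic histories of the site. There are at most four, so $0\le\mathsf K\le4$. By dominated convergence, $\mathsf K$ is a Hilbert–Schmidt operator depending continuously on $(\beta,z)$.

The kernel conserves the net flow of each species. Let $\mathsf K_0$ be its restriction to nonempty records with zero net flows, and $\mathsf K_1$ its restriction to unit net flows. We show that both have spectral radius below $\lambda$ at the given point.

The spectral radius equals $\limsup_L({\rm Tr}\,\mathsf K_i^L)^{1/L}$. These traces are parts of the partition function of two species of hard-core bosons on a ring, which is at most $e^{2\beta}\lambda^L$.

For $\mathsf K_1$ we use an imaginary gauge field, as in Ref. [14]. Multiply the hops of species 2 along and against the flow by $e^{\phi}$ and $e^{-\phi}$. The inequality $|{\rm Tr}\,e^A|\le{\rm Tr}\,e^{(A+A^\dagger)/2}$ gives

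$$
{\rm Tr}\,\mathsf K_1^L\le e^{2\beta}\lambda^L e^{-L[\phi-\beta(\cosh\phi-1)]}.
$$

The bracket is positive for small $\phi>0$.

For $\mathsf K_0$ we treat the three cases separately.

- In case (a), a sufficiently long finite chain can supply and absorb particles at any prescribed times and return to its initial state. Every zero-flow record thus communicates with the empty record, and the zero-flow kernel is irreducible. Its spectral radius is at most $\lambda$. By the Perron–Frobenius theorem for compact irreducible kernels [15], deleting the empty record lowers this radius strictly.
- In case (b), hops only exchange a site of type 1 with a $0$ or a $D$. On a ring with zero net flow, each $0$ or $D$ returns to its own starting site, so its type can be summed over. The traces equal those of one species of hard-core particles with site weights $z_0+z_D$ and $z_1$. That model has the same $\lambda$, and the argument of case (a) applies to it.
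- In case (c), $\mathsf K_0=0$.

Some power of each $\mathsf K_i$ therefore has norm strictly below the same power of $\lambda$, and this persists in a neighborhood. A cluster weight is a product of at most three powers of the $\mathsf K_i$ and at most four other bounded kernels. This proves the first claim, after absorbing powers of $\ell$ into $\theta$.

For the extra factor in case (b), note that hops which conserve the number of $D$ sites also preserve the left-to-right sequence of $0$'s and $D$'s. A path in $\bar\gamma_\ell$ changes this sequence. It must therefore contain a conversion $(0,D)\leftrightarrow(1,2)$, and some site visits state 2.

The visit lasts at least the smallest spacing $\sigma$ among $0$, $1$ and the hop times in the two adjacent records. The weight of that site is at most $4z_2^\sigma$. Its integral over the two records is $O(1/\ln(1/z_2))=O(1/u)$. Bound the neighboring kernels by 4, apply the previous estimate on each side, and sum over the position of the site.

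In case (c), particle numbers are conserved along a path. Hence $\bar\gamma_\ell/z_1^\ell$ is a polynomial in $z_0/z_1$ and $z_D/z_1$, with nonnegative coefficients, and it is divisible by both variables. Comparing it with its value at a small fixed value of both variables gives the factor $z_0z_D$. ∎

The densities have cluster expansions of the same kind, so they are continuous at these points.

## III. Phase diagram of the homogeneous chain

### A. High temperature

We first ask how high $T_c$ can be.

**Result 1.** *For all $u$, $n_1$ and $n_2$, one has $T_c\le8$.*

*Proof.* The two paths with exactly two hops give

$$
\gamma_2(1)\ge\gamma_*=2z_0z_D\int_0^\beta(\beta-\tau)e^{-u\tau}d\tau .
$$

Along any path in $\bar\gamma_\ell(x)$, the on-site energy is a constant minus $u$ times the number of $D$ sites. The lowest configuration on the path has at least as many $D$'s and $0$'s as the initial one, so its energy is at least $\epsilon_0+\epsilon_D$. Since a conversion occurs, another configuration lies at least $u$ higher. A given sequence of $n$ hops thus weighs at most

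$$
z_0z_D\int_0^\beta\frac{(\beta-\tau)^{n-1}}{(n-1)!}e^{-u\tau}d\tau\le\frac{\gamma_*}{2\beta}\,\partial_\beta\frac{\beta^n}{n!}.
$$

Given the configuration, a hop is specified by its bond and species. On a bond between the exchanged sites, each species hops an odd number of times. On the other bonds each hops an even number of times, and at least one hop occurs. Both cases have exponential generating function $\sinh^2\beta$. There are $(\ell-x)4^{\ell-2}$ initial configurations. With $\eta=4\sinh^2\beta$,

$$
\bar\gamma_\ell(x)\le\gamma_*\frac{\sinh2\beta}{2\beta}(\ell-1)(\ell-x)\eta^{\ell-2}.
$$

Using $\lambda\ge1$ in Eq. (4), we obtain

$$
\sum_{x\ge2}x^2\frac{|G(x)|}{G(1)}\le\frac{\sinh2\beta}{2\beta}\sum_{\ell\ge3}\frac{(\ell-1)^2(\ell-2)(\ell^2+3\ell+6)}{12}\,\eta^{\ell-2}.
$$

The coefficients $8,51,184,\dots$ have decreasing ratios, so the last sum is at most $8\eta/(1-7\eta)$. For $\beta\le1/8$ we have $\eta<0.063$, and the right side is below $0.92$. Hence $\mathcal M>0$. ∎

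Interchanging the species within a cluster shows that $n_1-n_2$ has the sign of $z_1-z_2$. Equation (2) then gives $z_2\le e^{-\beta u/2}$. By Eq. (3), the density of unpaired minority atoms is at most $(4+2T\ln4)/u$. For $8<T\ll u$ the pairs are therefore intact while the peak is at zero. This establishes, at large $u$, the polarized paired phase identified in Ref. [6].

Result 1 also allows us to take limits of $T_c$. Suppose that in some limit of the parameters $\mathcal M\to\mathcal M_\infty(T_0)$ whenever $T\to T_0>0$. Then every limit point of $T_c$ lies between

$$
\sup\{T:\mathcal M_\infty(T)<0\}\quad\text{and}\quad\sup\{T:\mathcal M_\infty(T)\le0\}. \tag{6}
$$

### B. Low polarization

**Result 2.** *At any fixed $u$ and filling, $T_c\to0$ as $P\to0$.*

*Proof.* Take $P\to0$ and $T\to T_0>0$. Equations (2) and (3) keep all $z_s$ away from zero. Along a subsequence they converge to a point of type (a) with $n_1=n_2$, and hence with $z_1=z_2$.

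At that point the real Hubbard–Stratonovich decoupling has a nonnegative weight, and $G(x)$ is the average of the square of a real Green function. Thus $G(x)\ge0$ and $\mathcal M\ge1$. By the Lemma, $\mathcal M$ is continuous there. Together with Result 1 this proves the claim. ∎

This confirms the end point of the schematic boundary in Ref. [6].

### C. High polarization

We next let $n_1\to1$ and $n_2\to0$. At half filling this is the limit $P\to1$.

Consider one particle on $\mathbb Z$ with a repulsive site,

$$
h_q=-s\sum_x\big(|x+1\rangle\langle x|+{\rm h.c.}\big)+u|0\rangle\langle0|,\qquad s=2\cos(q/2).
$$

Put $r_q(\tau)=\langle0|e^{-\tau h_q}|0\rangle$ and $\int_q=\int_{-\pi}^\pi dq/2\pi$.

**Result 3.** *For every $u>0$, $T_c\to1/\beta_*$, where $\beta_*\in(0,\infty)$ is the unique solution of*

$$
u\int_0^{\beta}d\tau\,\Big(1-\frac\tau\beta\Big)^2\int_q(1+\cos q)\,r_q(\tau)=1. \tag{7}
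$$

*Every fixed $0<T<1/\beta_*$ lies in the FFLO regime once $(n_1,n_2)$ is close enough to $(1,0)$.*

*Proof.* By Eq. (3), $z_1\to1$. Case (c) of the Lemma lets us take the limit of $G(x)/z_0z_D$ term by term, with an exponential bound in $x$.

The surviving paths contain one minority atom and one majority hole, which exchange positions. When they share a site, that site is in state 2, at an energy cost $u$. Separating their total momentum $q$ gives

$$
\frac{G(x)}{z_0z_D}\to(-1)^{x-1}w(x),\qquad w(x)=\int_q\langle-x|e^{-\beta h_q}|x\rangle .
$$

Set $W=\sum_{x\in\mathbb Z}(-1)^xw(x)e^{ikx}$ and $y=2-2\cos k$. For $\omega>4$,

$$
\langle-x|(\omega+h_q)^{-1}|x\rangle=\xi^{2|x|}\,\hat r_q,\qquad \hat r_q=\frac1{\sqrt{\omega^2-4s^2}+u},
$$

where $\omega=s(\xi+\xi^{-1})$ and $0<\xi<1$. Hats denote Laplace transforms in $\beta$. Summing the geometric series gives

$$
\hat W=\int_q\frac{\omega}{\omega^2-s^2y}\,(1-u\hat r_q).
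$$

Hence $W=\sum_{j\ge0}W_jy^j$, with

$$
W_j=\frac{\beta^{2j}}{(2j)!}\int_qs^{2j}\Big[1-u\int_0^\beta\Big(1-\frac\tau\beta\Big)^{2j}r_q(\tau)\,d\tau\Big],
$$

and Eq. (5) becomes

$$
w(1)\,\mathcal M_\infty=\min_{0\le y\le4}\sum_{j\ge1}W_jy^{j-1}. \tag{8}
$$

The quantity $1-W_1/\beta^2$ is the left side of Eq. (7). It increases strictly from zero because $r_q>0$. It diverges as $\beta\to\infty$ because $|0\rangle$ has spectral weight throughout $(-2s,2s)$. So $\beta_*$ exists and is unique, and $\mathcal M_\infty<0$ for $\beta>\beta_*$.

It remains to exclude a peak at some other momentum for $\beta<\beta_*$. We show that $W_1>0$ implies $W_j>0$ for all $j\ge1$.

Expand $\hat r_q$ in the hopping. A closed walk of $2i$ steps, $i\ge1$, with $v\ge2$ visits to the origin contributes $s^{2i}(\omega+u)^{-v}\omega^{v-2i-1}$. Therefore

$$
1-u\hat r_q=\frac{\omega}{\omega+u}\Big[1-\sum_{i\ge1}s^{2i}\hat b_i\Big],\qquad
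\hat b_i=\frac u\omega\sum_{\rm walks}(\omega+u)^{1-v}\omega^{v-2i-1}.
$$

Each $b_i(\tau)$ is the integral of a nonnegative function, so it is nonnegative and nondecreasing.

Define $c_j=\int_qs^{2j}=\binom{2j}{j}$ and

$$
A_j(\tau)=\frac{\tau^{2j}}{(2j-1)!}\int_0^1(1-\sigma)^{2j-1}e^{-u\tau\sigma}d\sigma ,
$$

whose transform is $\omega^{-2j}/(\omega+u)$. Then

$$
W_j=c_jA_j(\beta)\Big[1-\sum_{i\ge1}X_{ji}\Big],\qquad
X_{ji}=\frac{c_{j+i}}{c_j}\int_0^\beta\frac{A_j(\beta-\tau)}{A_j(\beta)}\,b_i(\tau)\,d\tau. \tag{9}
$$

Three facts control the step $j\to j+1$.

1. The ratio $A_{j+1}(\tau)/[\tau^2A_j(\tau)]$ increases with $\tau$, because the weight $e^{-u\tau\sigma}$ shifts toward small $\sigma$. The integrand in Eq. (9) is thus multiplied by at most $(1-\tau/\beta)^2$.
2. Since $A_j(\tau)/\tau^{2j}$ decreases, that integrand is $(1-\tau/\beta)^{2j}$ times a nondecreasing function. By Chebyshev's integral inequality, the mean of $(1-\tau/\beta)^2$ under it is at most $(2j+1)/(2j+3)$.
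3. The factor $c_{j+i}/c_j$ is multiplied by at most $(2j+2)/(2j+1)$.

Together they give $X_{j+1,i}\le\frac{2j+2}{2j+3}X_{ji}$. So $W_1>0$ implies $W_j>0$, and $\mathcal M_\infty>0$ for $\beta<\beta_*$. Equation (6) completes the proof. ∎

To evaluate $\beta_*$, write $M_{a,c}={}_1F_1(a;c;-u\beta)$. By Eq. (9), Eq. (7) is the convergent series

$$
M_{1,3}=u\beta\Big[\frac{\beta^2}{10}M_{2,6}+\frac{\beta^4}{126}(M_{2,8}+2M_{3,8})+\frac{\beta^6}{1296}(M_{2,10}+2M_{3,10}+2M_{4,10})+\cdots\Big].
$$

As $u\to\infty$ this reduces to $1=\beta^2+\beta^4/6+\beta^6/36+\cdots$, which gives $T_c\approx1.08$. At $u=3.5$ and $\beta=1.3$, the left side is $0.344$ and the right side is $0.224+0.088+0.025+0.005+\cdots$. At the coupling of Ref. [6] we thus have

$$
\lim_{P\to1}T_c\approx0.77\,t\approx0.31\,T_F,\qquad T_F=\pi^2t/4 .
$$

This exceeds the largest value, about $0.2\,T_F$, reported there at half filling, where the boundary was found to turn down at large $P$. There is no contradiction. Since $G(0)=\rho_D$ and $G(x)=O(z_0z_D\theta^x)$ for $x\ge1$, the relative height of the peak is $O(1-P)$. A boundary drawn with a fixed tolerance must turn down as $P\to1$, although the maximum remains at nonzero momentum.

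### D. Strong coupling

Now fix the densities and let $u\to\infty$. Introduce ideal spinless fermions $d_x$ with unit hopping, density $1-m$ and temperature $T$. With $\Theta_x=d_0^\dagger d_0\prod_{l=1}^{x-1}d_ld_l^\dagger$, define

$$
p(x)=\langle\Theta_xd_x^\dagger d_x\rangle,\qquad j(x)=\langle\Theta_xd_{x+1}^\dagger d_x\rangle,\qquad j(0)=0,
$$

and $\kappa=\beta\langle d_0^\dagger d_0-d_2^\dagger d_0\rangle$. By Wick's theorem, $p$ and $j$ are finite determinants.

**Result 4.** *For every $T>0$ and $x\ge1$,*

$$
\lim_{u\to\infty}uG(x)=\frac{2n_2(1-n_1)}{(1-m)^2}\,(-1)^{x-1}g(x),\qquad g(x)=\kappa p(x)+j(x)-j(x-1), \tag{10}
$$

*and $u|G(x)|\le C\theta^x$. Thus $\mathcal M_\infty$ depends on the densities only through $m$. If $m\le0.16$, then $T_c\to0$. If $0.18\le m\le1/2$, then $\liminf T_c>0$.*

*Proof.* Since $\rho_1\ge m$, Eqs. (2) and (3) give $z_2\to0$ and $\rho_2\to0$. The other three weights then stay away from zero, so case (b) of the Lemma applies.

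Cluster weights are obtained from finite chains by inclusion–exclusion over empty bonds. By dominated convergence in Eq. (4), we may compute the $1/u$ term on a finite chain and let its length diverge afterwards.

*Effective Hamiltonian.* We use the strong-coupling picture of Ogata and Shiba [16]. The sites of type $0$ or $D$ act as $N$ hard-core particles, with hopping Hamiltonian $H_0$. These are the fermions $d_x$. At $u=\infty$ they carry independent labels, equal to $D$ with probability $n_2/(1-m)$.

Let $\phi_a$ lower by one the number of sites in the gap between particles $a$ and $a+1$, with unit amplitude. Gaps $0$ and $N$ adjoin the ends of the chain. These are phase operators [17]: $\phi_a\phi_a^\dagger=1$ and $\phi_a^\dagger\phi_a=1-\pi_a$, where $\pi_a$ projects on an empty gap. The operator $R_a=\phi^\dagger_{a-1}\phi_a$ moves particle $a$ to the right, and $H_0=-\sum_a(R_a+R_a^\dagger)$.

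Second-order degenerate perturbation theory adds to $H_0$ the term

$$
-\frac1u\sum_{a=1}^{N-1}J_a\,|\chi\rangle\langle\chi|_{a,a+1},\qquad J_a=f_a+f_a^\dagger,\qquad f_a=\pi_a(1+\phi^\dagger_{a-1}\phi_{a+1}),
$$

where $|\chi\rangle=|0D\rangle+|D0\rangle$ acts on the labels. The observable conserves the number of sites in state 2, so its own correction is $O(u^{-2})$.

At first order, the label average vanishes unless the exchanged particles are consecutive. Let $\Pi_a$ project on particle $a$ at site $0$ and particle $a+1$ at site $x$, both far from the ends. Then

$$
uG(x)\to\frac{n_2(1-n_1)}{(1-m)^2}(-1)^{x-1}\sum_a\int_0^\beta\langle J_a(\tau)\Pi_a\rangle\,d\tau , \tag{11}
$$

where $J_a(\tau)=e^{\tau H_0}J_ae^{-\tau H_0}$.

*The time integral.* Put $f_N=\pi_N$, which is the occupation of the last site. The algebra of the $\phi_a$ gives $[H_0,R_b]=f_b-f_{b-1}$ for $2\le b\le N$. Summing over $b>a$ and adding the adjoint, we find

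$$
J_a=2\pi_N-\Big[H_0,\sum_{b>a}(R_b-R_b^\dagger)\Big].
$$

For any $Y$, $\int_0^\beta\langle[H_0,Y](\tau)\Pi_a\rangle d\tau=\langle[\Pi_a,Y]\rangle$. Only the term $b=a+1$ fails to commute with $\Pi_a$, and

$$
\sum_a\langle[\Pi_a,R_{a+1}-R_{a+1}^\dagger]\rangle=2j(x-1)-2j(x).
$$

By Wick's theorem, $\pi_N$ decorrelates from the local operator $\sum_a\Pi_a$ as the end recedes. The method of images gives $\beta\langle\pi_N\rangle\to\kappa$. The sum in Eq. (11) therefore tends to $2g(x)$, which proves Eq. (10). Positivity of the path weights also gives $g\ge0$ and $j\ge0$.

*Small $m$.* Let $E_\ell$ be the probability that $\ell$ consecutive sites contain no $d$ fermion. Then $E_0=1$, $E_1=m$, and

$$
p(x)=E_{x-1}-2E_x+E_{x+1}.
$$

Hadamard's inequality gives $E_{\ell+1}\le mE_\ell$. Summing by parts and using $j\ge0$,

$$
g(1)\mathcal M_\infty\ge g(1)-\sum_{x\ge2}x^2g(x)\ge\kappa\Big[1-6m-2\sum_{\ell\ge3}E_\ell\Big]\ge\kappa\Big[1-6m-\frac{2m^3}{1-m}\Big].
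$$

For $m\le0.16$ this is positive at every $T$. Equation (6) gives $T_c\to0$.

*Larger $m$.* As $T\to0$, $\kappa$ diverges and $g/\kappa$ tends to the zero-temperature $p$, with uniform exponential bounds. At $T=0$,

$$
E_2=m^2-\pi^{-2}\sin^2\pi m\le\pi^2m^4/3 .
$$

Take first $k=0$ in Eq. (5). For $m\le1/2$,

$$
\sum_x(-1)^{x-1}x^2p(x)=1+\sum_{\ell\ge1}(-1)^\ell(4\ell^2+2)E_\ell\le1-6m+6\pi^2m^4,
$$

because the terms decrease in size from $\ell=3$ on. The right side is convex, and it is negative at $m=0.18$ and at $m=1/3$.

Take next $k=\pi/2$. The corresponding sum is at most

$$
\sum_xp(x)-3p(2)\le1-4m+6E_2 .
$$

This is convex in $m$, and it is negative at $m=1/3$ and at $m=1/2$.

Hence $\mathcal M_\infty<0$ at low temperature throughout $0.18\le m\le1/2$. ∎

Above the threshold, $T_c$ remains of order $t$ even though the pair hopping amplitude $2t^2/|U|$ vanishes. The reason is visible in Eq. (10): exchange across one excess fermion enters with a negative sign, and it dominates the curvature at $k=0$ once such fermions are common enough.

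## IV. Weak coupling in any dimension

We now work on $\mathbb Z^d$, as the limit of periodic boxes. Write $\varepsilon_p=-2\sum_i\cos p_i$ and $\int_p=\int d^dp/(2\pi)^d$. Let $e_1>e_2$ be the Fermi energies of the ideal gas at $T=0$, and put $\delta=e_1-e_2$. Define the positive constants

$$
\mathcal A=\int_{e_2<\varepsilon_p<e_1}|\nabla\varepsilon_p|^2,\qquad
\mathcal B=\frac12\int_{\varepsilon_p<e_2}\int_{\varepsilon_q>e_1}\Big[\frac1{\varepsilon_q-\varepsilon_p}+\frac{|\nabla\varepsilon_p|^2+|\nabla\varepsilon_q|^2}{(\varepsilon_q-\varepsilon_p)^3}\Big].
$$

**Result 5.** *For every $d\ge1$ and all $0<n_2<n_1<1$, as $u\to0$,*

$$
T_c=\frac{\delta}{\Lambda+2\ln\Lambda+o(1)},\qquad\Lambda=\ln\frac{\mathcal A}{\mathcal B\,\delta^2u}. \tag{12}
$$

*For each $\epsilon>0$ and small enough $u$, the whole interval $u^{1/(3d+5)}\le T\le\delta/(\Lambda+2\ln\Lambda+\epsilon)$ is in the FFLO regime.*

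For the chain at filling $n$, $\delta=4\sin(\pi n/2)\sin(\pi nP/2)$.

*Proof.* It suffices to consider $\beta\le u^{-1/(3d+5)}$.

*Chemical potentials.* The pressure differs from the ideal one by at most $u$. Strong convexity of the ideal pressure then shows that $\beta\mu_\sigma$ differs from its ideal value by $O((1+\beta)\sqrt u)=o(1)$.

The ideal chemical potential is $e_\sigma+o(T)$, because the density of states is positive and continuous at $e_\sigma$. The only exception is $d=2$, $e_\sigma=0$, where the chemical potential vanishes by symmetry. Thus $\beta(\mu_1-\mu_2)=\beta\delta+o(1)$ for large $\beta$ and small $u$.

*Control of the series.* Deforming the momentum contours up to $|{\rm Im}\,\beta\varepsilon_p|\le\pi/2$ bounds the free propagator by $e^{-\vartheta|x|_1}$, where $\sinh\vartheta=\pi/(4d\beta)$. The sums $\alpha_r=\sum_x|x|^re^{-\vartheta|x|_1}$ satisfy

$$
\alpha_0\le C(1+\beta)^d,\qquad\alpha_2\le C\beta(1+\beta)^{d+1}.
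$$

The coefficient $G^{(j)}$ of $u^j$ is $1/j!$ times an integrated connected expectation of $j+2$ vertices. We use two standard facts. The fermionic tree expansion writes this expectation as at most $C^jj!$ terms, each a spanning tree of $j+1$ propagators times an averaged determinant [18]. The determinant is bounded by $C^j$, uniformly in temperature and volume [19].

Bound $|x|^2$ by $j+1$ times the sum of the squared lengths of the tree lines. Summing over positions and integrating over the $j$ times gives

$$
\sum_x|x|^2|G^{(j)}(x)|\le C^j\alpha_2(\beta\alpha_0)^j,\qquad j\ge1. \tag{13}
$$

*Zeroth order.* With Fermi functions $f_\sigma$, the ideal value of $n_{\rm pair}(0)-n_{\rm pair}(k)$ is

$$
S(k)=\frac12\int_p[f_1(\varepsilon_{p+k})-f_1(\varepsilon_p)]\,[f_2(\varepsilon_{p+k})-f_2(\varepsilon_p)].
$$

The integrand is nonnegative. For $\beta$ below any fixed value, $S(k)\ge c\beta^2|k|^2$, while Eq. (13) bounds all corrections by $Cu\beta^2|k|^2$. The peak is then at zero for small $u$, and we may assume that $\beta$ is large.

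For energies $\varepsilon,\varepsilon'$ in a compact subinterval of $(e_2,e_1)$, the product of the two differences equals

$$
(1+o(1))\,4e^{-\beta\delta}\sinh^2[\beta(\varepsilon-\varepsilon')/2]. \tag{14}
$$

Given $\epsilon>0$, the inequality $\sinh^2x\ge x^2$ therefore provides $k_0>0$ such that

$$
S(k)\ge(1-\epsilon)\,\mathcal A\beta^2e^{-\beta\delta}\frac{|k|^2}{2d}\qquad(|k|\le k_0). \tag{15}
$$

For $k\ne0$, the analytic function $\varepsilon_{p+k}-\varepsilon_p$ does not vanish identically in the shell $e_2<\varepsilon_p<e_1$. If $\varepsilon_{p+k}$ lies outside the subinterval, moving it toward $\varepsilon_p$ only lowers the integrand. Equation (14) and compactness in $k$ then give

$$
S(k)\ge c\,e^{c\beta}e^{-\beta\delta}\qquad(|k|\ge k_0). \tag{16}
$$

Finally, by dominated convergence,

$$
\nabla^2S(0)=\int_p|\nabla\varepsilon_p|^2f_1'f_2'=(1+o(1))\,\mathcal A\beta^2e^{-\beta\delta}. \tag{17}
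$$

*First order.* The Hartree terms shift $\mu_\sigma$ by $O(u)$. We absorb them in $S$, at a cost $O(u^2\beta^2\alpha_2|k|^2)$, and this does not affect Eqs. (15)–(17). The remaining term is $uF(k)$, with

$$
F(k)=2\int_0^{\beta/2}d\tau\,(\varphi_1^+*\varphi_2^+)(k)\,(\varphi_1^-*\varphi_2^-)(k).
$$

Here $*$ is convolution in momentum, $\varphi_\sigma^+=f_\sigma e^{\tau(\varepsilon_p-\mu_\sigma)}$ and $\varphi_\sigma^-=(1-f_\sigma)e^{-\tau(\varepsilon_p-\mu_\sigma)}$. These functions lie in $[0,1]$, so $0\le F\le\beta$. By Eq. (13),

$$
n_{\rm pair}(k)-n_{\rm pair}(0)=-S(k)+u[F(k)-F(0)]+O(u^2\beta^{3d+4}|k|^2). \tag{18}
$$

In our temperature range the last term is $o(u)|k|^2$.

Away from the Fermi surface of species $\sigma$, the functions $\varphi^\pm_\sigma$ and their derivatives are $O(e^{-c\tau})$, uniformly for $\tau\le\beta/2$. For small $k$, the momenta $p$ and $k-p$ cannot both be near their Fermi surfaces. A partition of unity thus lets us place all $k$ derivatives on the smooth factor of each convolution.

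It follows that the derivatives of $F$ near $k=0$ are bounded uniformly in $\beta$. They converge to those of the pointwise limit

$$
F_\infty(k)=2\int_{\varepsilon_p<e_2}\int_{\varepsilon_q>e_1}\frac1{\varepsilon_q+\varepsilon_{k-q}-\varepsilon_p-\varepsilon_{k-p}}.
$$

Using $\nabla^2\varepsilon=-\varepsilon$ and inversion symmetry, we find $\nabla^2F_\infty(0)=\mathcal B$. Cubic symmetry then gives

$$
F(k)-F(0)=\frac{|k|^2}{2d}\big[\mathcal B+o(1)+O(|k|^2)\big]. \tag{19}
$$

*Comparison.* Consider the ratio $\mathcal A\beta^2e^{-\beta\delta}/(u\mathcal B)$.

If it is below one by a fixed margin, Eqs. (17)–(19) make $k=0$ a strict local minimum of $n_{\rm pair}$.

If it is above one by a fixed margin, choose $\epsilon$ and $k_0$ small. Equations (15) and (19) make the difference (18) negative for $0<|k|\le k_0$. For $|k|\ge k_0$, Eq. (16) gives $S(k)\ge c'ue^{c\beta}/\beta^2$, which exceeds $u(\beta+1)$ at large $\beta$. The unique maximum is then at zero.

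The crossover therefore satisfies $\mathcal A\beta^2e^{-\beta\delta}=(1+o(1))u\mathcal B$, which is Eq. (12). ∎

At the temperature (12) the expansion about the ideal gas converges, and the double occupancy tends to $n_1n_2$. In one dimension the two-body binding energy is about $u^2/8$, far below $T_c$. The ordering found in Ref. [6] at $u=3.5$, where the pairs outlive the peak, is therefore reversed at weak coupling.

In every dimension the ideal distribution is exponentially flat near $k=0$, and first-order scattering is enough to move its maximum. A peak at nonzero momentum is thus not, by itself, evidence of bound pairs or of FFLO order.

## V. Conclusions

We have obtained exact results for the FFLO crossover temperature on the infinite lattice.

1. For the chain, $T_c\le8t$ at all couplings and densities.
2. At every coupling, $T_c$ vanishes as $P\to0$.
3. At half filling and every coupling, $T_c$ tends as $P\to1$ to the positive value fixed by Eq. (7). This is about $0.77t$ at $U=-3.5t$.
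4. At strong coupling the pair correlations are given by Eq. (10). There $T_c$ vanishes for $m\le0.16$ and remains of order $t$ for $0.18\le m\le1/2$.
5. At weak coupling $T_c$ follows the logarithmic law (12), for all densities and in all dimensions.

These results concern the position of the peak. Its relative height is small at $T_c$ in the last three limits, so a measurement with finite resolution will find a lower crossover.

We have not treated the trapped gas. When both coupling and polarization are intermediate, only the first result applies. At strong coupling Eq. (10) holds for all $m$, but we have not determined the sign of $\mathcal M_\infty$ for $0.16<m<0.18$ or for $m>1/2$.

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] Y. Liao *et al.*, Nature **467**, 567 (2010).

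[3] A. E. Feiguin and F. Heidrich-Meisner, Phys. Rev. B **76**, 220508(R) (2007); G. G. Batrouni *et al.*, Phys. Rev. Lett. **100**, 116405 (2008); A. Lüscher, R. M. Noack and A. M. Läuchli, arXiv:0712.1808.

[4] E. Zhao and W. V. Liu, arXiv:0804.4461; S. Cheng *et al.*, arXiv:1710.08742; H.-Y. Cui *et al.*, arXiv:2603.13958.

[5] T. K. Koponen *et al.*, New J. Phys. **10**, 045014 (2008); X.-J. Liu, H. Hu and P. D. Drummond, Phys. Rev. A **78**, 023601 (2008).

[6] M. J. Wolak, V. G. Rousseau, C. Miniatura, B. Grémaud, R. T. Scalettar and G. G. Batrouni, arXiv:1004.4499.

[7] M. J. Wolak, B. Grémaud, R. T. Scalettar and G. G. Batrouni, arXiv:1206.5050.

[8] C. Feng *et al.*, arXiv:2509.02688.

[9] M. Pini, P. Pieri and G. Calvanese Strinati, arXiv:2105.00863.

[10] H. Araki, Commun. Math. Phys. **14**, 120 (1969); **44**, 1 (1975).

[11] J. E. Hirsch, R. L. Sugar, D. J. Scalapino and R. Blankenbecler, Phys. Rev. B **26**, 5033 (1982).

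[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I (Wiley, 1968), Chap. XIII.

[13] M. Suzuki, Phys. Rev. B **31**, 2957 (1985).

[14] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[15] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V.

[16] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[17] N. M. Bogoliubov, A. G. Izergin and N. A. Kitanine, Nucl. Phys. B **516**, 501 (1998).

[18] A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987); G. Gentile and V. Mastropietro, Phys. Rep. **352**, 273 (2001).

[19] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).
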